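\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cI{\mathcal{I}}
\def\va{\varepsilon}
\def\ind{\mathbf{1}}
\def\NI{\mathrm{NI}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\Av}{Av}

\title[Lower bounds for sampling discretization]{Sampling discretization of $L_p$ norms for $p>2$ requires superlinearly many points}
\author{Claude}
\date{Autonomous unpublished manuscript}
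\subjclass[2020]{Primary 41A65; Secondary 46B07, 42C15, 05D40}
\keywords{Marcinkiewicz discretization, Nikolskii inequality, Kadison--Singer problem, factorization through $L_p$, restricted isometry property}

\begin{document}

\begin{abstract}
Let $X_N$ be an $N$-dimensional space of functions on a probability space, with $\|f\|_\infty\le (KN)^{1/p}\|f\|_{L_p}$ for all $f\in X_N$. For $p=2$, its norm can be discretized with $O(N)$ well-chosen points. For $p>2$, it is known that $O(N\log N)$ random points suffice. We show that for $p>2$ no choice of points does much better: for every $K>1$ and every fixed distortion, there are such spaces on which any discretization, with arbitrary points and arbitrary nonnegative weights, uses at least
\[
c\,\frac{N\log N}{\log\log N}
\]
points. The bound also has the optimal dependence on the accuracy and on large $K$. The proof rests on a family of incidence matrices over $\FF_2$ that factor through $L_p$ with bounded norm for every $p>2$.

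We obtain two further results. First, the partition theorem of Marcus, Spielman and Srivastava fails for subspaces of $\ell_p$, $p>2$, for any number of parts. Second, there are Hadamard matrices of order $N$ in which every set of rows with the restricted isometry property of order $s\le N^{1-\delta}$ has at least $c(\delta)\,s\log s\log N$ elements. This matches the known upper bound for random rows.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Marcinkiewicz discretization}
Let $X_N$ be an $N$-dimensional subspace of $L_p(\Omega,\mu)$ consisting of bounded functions, where $\mu$ is a probability measure, and let $\va\in(0,1)$. Points $\xi^1,\dots,\xi^m\in\Omega$ and weights $\lambda_1,\dots,\lambda_m\ge0$ discretize the $L_p$ norm on $X_N$ if
\begin{equation}\label{mz}
(1-\va)\|f\|_{L_p(\mu)}^p\le\sum_{j=1}^m\lambda_j|f(\xi^j)|^p\le(1+\va)\|f\|_{L_p(\mu)}^p,\quad\forall\,f\in X_N.
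\end{equation}
The classical Marcinkiewicz inequality has $\lambda_j=1/m$. We prove lower bounds for $m$, so allowing weights makes the results stronger. Any two-sided inequality with constants $0<C_1<C_2$ takes the form \eqref{mz}, with $\va=(C_2-C_1)/(C_2+C_1)$, after the weights are rescaled.

\subsection{Nikolskii-type inequality}
Following \cite{DKM1}, we write $X_N\in\NI_{p,\infty}(H)$ if
\[
\|f\|_\infty^p\le H\|f\|_{L_p(\mu)}^p,\quad\forall\,f\in X_N.
\]
For $p\ge2$ this forces $H\ge N$, and the case of main interest is $H=KN$ with $K$ fixed. The least $H$ attainable by a change of density is known in the literature on coresets as the total sensitivity of $X_N$; see \cite{WY}.

Let $m_p(N,H,\va)$ be the least $m$ such that every real space $X_N\in\NI_{p,\infty}(H)$, on any probability space, admits \eqref{mz} with at most $m$ points. Always $m_p(N,H,\va)\ge N$. The basic question is whether $m_p(N,KN,\va)=O(N)$, as the classical results for trigonometric polynomials suggest.

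\subsection{Prior work}
We refer to \cite{DKT} for a survey, and list the results closest to ours.

\smallskip\noindent\textbf{(i) The case $p=2$.}
Batson, Spielman and Srivastava \cite{BSS} proved that $O(\va^{-2}N)$ weighted points suffice for every $X_N$. For $X_N\in\NI_{2,\infty}(KN)$, the solution of the Kadison--Singer problem \cite{MSS} gives a two-sided discretization with equal weights and $O(KN)$ points; see \cite{LT}.

\smallskip\noindent\textbf{(ii) The case $1\le p<2$.}
Here too $C(p,\va)N$ weighted points suffice for every $X_N$. This is due to Reis and Rothvoss \cite{RR} for $p=1$ and to Dai and Kosov \cite{DK1} for $1<p<2$.

\smallskip\noindent\textbf{(iii) The case $p>2$.}
For general subspaces the optimal order is $N^{p/2}$, again without logarithms; see Pellegrino and Teixeira \cite{PT} and Dai and Kosov \cite{DK2}. Nearly linear bounds under the assumption $\NI_{p,\infty}(KN)$ were first obtained in \cite{Kos} and improved in \cite{DT}. Dai, Kosov and Murasko \cite{DKM1} showed that $C(p,\va)H\log H(\log\log H)^{p-1}$ random points suffice under $\NI_{p,\infty}(H)$. In \cite[Corollary~1.3]{DKM2} they removed the iterated logarithm, which gives
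\begin{equation}\label{upper}
m_p(N,H,\va)\le C(p)\,H\bigl(\va^{-p}+\va^{-2}\log(2N)\bigr).
\end{equation}
They also showed that, for $H\asymp N$, the term $\va^{-p}$ is needed for arbitrary points and weights \cite[Example~4.2]{DKM2}.

The logarithm in \eqref{upper} was known to be needed for \emph{random} points, by the coupon collector example. That example says nothing about well-chosen points: it applies equally to $p=2$, and the space in it is discretized exactly by $N$ points. To our knowledge, no superlinear lower bound for $m_p(N,KN,\va)$ was known for fixed $K$ and $\va$.

\subsection{The main result on Marcinkiewicz discretization}
We show that, unlike the logarithms removed in the works above, the one in \eqref{upper} is essentially unavoidable.

\begin{theorem}\label{Th-main}
For every $p\in(2,\infty)$ there are positive constants $c(p)$, $A(p)$ and $N_0(p)$ with the following property. If $N\ge N_0(p)$,
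\begin{equation}\label{range}
N\le H\le\frac{N^{p/2}}{(\log N)^{A(p)}}\quad\text{and}\quad(\log N)^{-\frac1{p-2}}\le\va\le1-(\log N)^{-\frac12},
\end{equation}
then there is a space $X_N\in\NI_{p,\infty}(H)$ on a finite probability space for which \eqref{mz} implies
\begin{equation}\label{lower}
m\ge c(p)\,\frac{1-\va}{\va^2}\,(H-N)\,\frac{\log N}{\log\log N}.
\end{equation}
\end{theorem}

Together with \eqref{upper}, this answers the basic question in the negative.

\begin{corollary}
For fixed $p>2$, $K>1$ and $\va\in(0,1)$, and all large $N$,
\[
c(p,K,\va)\,\frac{N\log N}{\log\log N}\le m_p(N,KN,\va)\le C(p,K,\va)\,N\log N.
\]
\end{corollary}

More generally, if \eqref{range} holds with $H\ge2N$ and $\va\le\frac12$, then the bounds \eqref{upper} and \eqref{lower} differ by a factor of at most $C(p)\log\log N$. The range \eqref{range} is the natural one. Its lower bound on $\va$ marks the point at which the term $\va^{-p}$ takes over in \eqref{upper}. Its upper bound on $H$ is sharp up to the power of the logarithm, since $O(N^{p/2})$ points always suffice. We do not know whether the factor $\log\log N$ can be removed.

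\subsection{Partitions}
The linear bound for $p=2$ with equal weights comes from the following form of the Kadison--Singer theorem \cite[Corollary~1.5]{MSS}. If a subspace $E\subset\RR^d$ satisfies $\|y\|_\infty^2\le\delta\|y\|_2^2$ for all $y\in E$, then the coordinates can be split into $k$ sets $I$, each satisfying
\[
\sum_{i\in I}|y_i|^2\le\bigl(k^{-1/2}+\delta^{1/2}\bigr)^2\|y\|_2^2,\quad\forall\,y\in E.
\]
Dai and Kosov \cite[Theorem~1.3]{DK2} proved an analogue for $p$th powers under a Euclidean bound on the coordinate functionals. The analogue with an $\ell_p$ bound is false, even with a constant close to $1$ on the right.

\begin{theorem}\label{Th-part}
Let $p\in(2,\infty)$, $\delta\in(0,1)$ and $k\in\mathbb N$. There exist $d$ and a subspace $E\subset\RR^d$ with $\|y\|_\infty^p\le\delta\|y\|_p^p$ for all $y\in E$, such that every partition of $\{1,\dots,d\}$ into $k$ sets contains a set $I$ with
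\[
\sum_{i\in I}|y_i|^p\ge(1-\delta)\|y\|_p^p\quad\text{for some nonzero }y\in E.
\]
\end{theorem}

\subsection{Universal sampling discretization}
The second problem studied in \cite{DKM1} asks for \eqref{mz} on the set $\Sigma_s(\mathcal D_N)$ of all $s$-term combinations of a bounded system $\mathcal D_N$. For $p=2$ and an orthonormal system this is the restricted isometry property. Call $\mathcal D_N$ a \emph{Hadamard system} if it consists of $N$ orthonormal $\pm1$-valued functions on an $N$-point set with the uniform measure.

Burstein, Iosevich and Krause \cite{BIK} proved that $C(\va)s\log(2s)\log(2eN/s)$ random points suffice for $p=2$ and every Hadamard system. B\l asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR} had shown that this many \emph{random} points are needed for the Walsh system, in a wide range of $s$. A short amplification of their argument gives a lower bound for all choices of points.

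\begin{theorem}\label{Th-univ}
There is an absolute constant $c>0$ with the following property. If $N$ is a power of $2$ and $2\le s\le N/2$, then there is a Hadamard system $\mathcal D_N$ such that on every set of at most
\[
c\,s\log(N/s)\min\{\log s,\log(N/s)\}
\]
points some nonzero $f\in\Sigma_s(\mathcal D_N)$ vanishes.
\end{theorem}

Thus, for $s\le N^{1-\delta}$, universal discretization of any $L_p$ norm can require $c(\delta)s\log s\log N$ points. For $p=2$ this is the exact worst-case order over Hadamard systems.

\subsection{Notation}
We put $p'=p/(p-1)$ and $[k]=\{1,\dots,k\}$. The symbol $\Av$ denotes the average over a finite set, and $\log$ is the natural logarithm. The letters $c,C$ denote positive absolute constants, and $c(p),C(p)$ denote constants depending only on $p$.

\subsection{Organization of the paper}
Section~\ref{sec2} describes a finite incidence structure and states two results about it, Theorems~\ref{Th-fact} and~\ref{Th-comp}. From these we derive Theorem~\ref{Th-main} in Section~\ref{sec3} and Theorem~\ref{Th-part} in Section~\ref{sec4}. Section~\ref{sec5}, which is independent of the rest, proves Theorem~\ref{Th-univ}. Theorems~\ref{Th-fact} and~\ref{Th-comp} are proved in Sections~\ref{sec6} and~\ref{sec7}.

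\section{The main abstract results}\label{sec2}

\subsection{Matrices and lines}
Fix integers $n\ge2$ and $b\ge1$, and put
\[
q=2^b,\qquad r=2^n-1,\qquad M=rq^{n-1}.
\]
Let $\cB$ be the set of $n\times b$ matrices over $\FF_2$, so that $|\cB|=q^n$. Enumerate the nonzero vectors of $\FF_2^n$ as $v_1,\dots,v_r$. The \emph{line} through $B\in\cB$ in direction $v_i$ is the set
\[
S_i(B)=\{B+v_iz^{T}\colon z\in\FF_2^b\}.
\]
The lines in direction $v_i$ form a partition $\cS_i$ of $\cB$ into $q^{n-1}$ sets of size $q$. The set $\cS=\cS_1\cup\dots\cup\cS_r$ of all lines has $M$ elements, and each $B$ lies on exactly $r$ lines.

In our examples the lines will be sampling points, and the matrices will index test functions.

\subsection{Factorization through \texorpdfstring{$L_p$}{Lp}}
The first result factors the incidence matrix through $L_p$ with a norm that depends neither on $n$ nor on $b$. It will give the Nikolskii inequality.

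\begin{theorem}\label{Th-fact}
There are real random variables $\psi_S$, $S\in\cS$, and $w_B$, $B\in\cB$, on a finite probability space such that
\begin{equation}\label{fact}
\EE\,\psi_Sw_B=\ind_{\{B\in S\}},\qquad|w_B|\le1,\qquad\|\psi_S\|_{L_{p'}}\le\kappa_p\quad\text{for every }p\in(2,\infty),
\end{equation}
where $\kappa_p\ge1$ depends only on $p$. Moreover, $\|\psi_S\|_{L_2}\le20r$ and $|\psi_S|\le4\cdot2^{n^2}$.
\end{theorem}

Representing $B$ by the indicator of its $r$ lines would give a factorization of norm $r^{1/p}$. The saving of the factor $r$ in the $p$th power of the norm becomes the oversampling factor in Theorem~\ref{Th-main}.

\subsection{A comparison principle}
The second result provides a set $P$ of lines with the following property. However one labels the lines of $P$, one can do little better than by labelling all lines first and then erasing each label with probability $\frac12$.

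Let $\Gamma$ be a nonempty finite set, and let $\Gamma_*=\Gamma\cup\{*\}$, where the new symbol $*$ stands for an erased label. For $z\in\Gamma^r$, let $\widetilde z\in\Gamma_*^r$ be obtained by replacing each entry by $*$, independently with probability $\frac12$. For $F\colon\Gamma_*^r\to[0,1]$, put
\[
\val(F)=\min_{z\in\Gamma^r}\EE F(\widetilde z).
\]
For $\lambda\colon\cS\to\Gamma_*$ and $B\in\cB$, we write $\lambda[B]=(\lambda(S_1(B)),\dots,\lambda(S_r(B)))$.

\begin{theorem}\label{Th-comp}
Let $b\ge6n$ and $F\colon\Gamma_*^r\to[0,1]$. There is a set $P\subset\cS$ such that every map $\lambda\colon P\to\Gamma$, extended by $*$ to $\cS\setminus P$, satisfies
\[
\Av_{B\in\cB}F(\lambda[B])\ge\val(F)-2r^2|\Gamma_*|\,q^{-1/16}.
\]
\end{theorem}

This is a transference statement in the spirit of Green and Tao \cite{GT} and of Conlon and Gowers \cite{CG}. Passing to a random subset of a structured configuration in order to exclude small hitting sets is an idea used by Balogh and Solymosi \cite{BS} for $\va$-nets. What matters here is that the exponent of $q$ does not depend on $r$. It allows us to detect events of probability $2^{-r}$ already when $b\asymp r$, in which case $\log M\asymp r\log r$.

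\section{Proof of Theorem \ref{Th-main}}\label{sec3}

We assume Theorems~\ref{Th-fact} and~\ref{Th-comp}. Step~1 produces a set of lines that cannot be sparsified. Steps~2 and~3 fix the parameters and transfer the factorization to $\ell_p^N$. Step~4 defines $X_N$, and Step~5 proves the lower bound.

\subsection{Step 1: A set of lines that cannot be sparsified}

\begin{lemma}\label{lem-sparse}
Let $\va\in(0,1)$, $\va(1-\va)r\ge4$ and $b\ge2^{12}(n+\va^2r)$. There is a set $P\subset\cS$ with the following property. Let $u(B)$ be the number of lines of $P$ through $B$. If $\lambda\colon P\to[0,\infty)$ satisfies
\begin{equation}\label{approx}
\Bigl|\sum_{S\in P\colon B\in S}\lambda(S)-u(B)\Bigr|\le\va u(B)+\tfrac14\va(1-\va)r,\quad\forall\,B\in\cB,
\end{equation}
then $|\supp\lambda|\ge M/8$.
\end{lemma}

\begin{proof}
Let $\Gamma=r^{-1}\mathbb Z\cap[0,3r]$, so that $|\Gamma_*|\le4r^2$, and put $\beta=2^{-n-256\va^2r}$. For $z\in\Gamma_*^r$, let $U(z)$ be the number of entries different from $*$, let $\Lambda(z)$ be their sum, and let $U_+(z)$ be the number of them that are positive. Call $z$ \emph{bad} if
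\[
|\Lambda(z)-U(z)|\ge\va U(z)+\tfrac12\va(1-\va)r,
\]
and define
\[
F(z)=\frac12\Bigl(\ind_{\{z\text{ is bad}\}}+\frac{\beta}{r}\,U_+(z)\Bigr).
\]

We claim that $\val(F)\ge\beta/8$. Let $z\in\Gamma^r$. If more than $r/2$ entries of $z$ are positive, then $\EE U_+(\widetilde z)\ge r/4$, which suffices. Otherwise there is a set $Z$ of $k=2^{n-1}>r/2$ indices on which $z$ vanishes. We show that in this case $\widetilde z$ is bad with probability at least $\beta$.

Suppose that $\va\ge1/16$. With probability $2^{-r}\ge\beta$, the entries that survive are exactly those in $Z$. Then $\Lambda=0$ and $U>r/2$, so $\widetilde z$ is bad.

Suppose that $\va<1/16$, and condition on the entries outside $Z$. Then $U(\widetilde z)-\Lambda(\widetilde z)$ equals a constant plus $W-k/2$, where $W$ is binomial with parameters $k$ and $\frac12$. Put $h=\lceil2\va r\rceil$, so that $h\le3\va r\le k/2$. Since $W-k/2$ is symmetric, the conditional probability that $|\Lambda-U|\ge2\va r$ is at least
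\[
\PP(W=k/2+h)\ge\frac{e^{-4h^2/k}}{k+1}\ge2^{-n}e^{-72\va^2r}\ge\beta.
\]
The first inequality is the standard entropy lower bound for a binomial coefficient. Since $U\le r$, the inequality $|\Lambda-U|\ge2\va r$ makes $\widetilde z$ bad. This proves the claim.

Let $P$ be given by Theorem~\ref{Th-comp} for this $F$, and let $\lambda$ satisfy \eqref{approx}. Then $\lambda\le3r$. Round $\lambda$ down to a map $\lambda'\colon P\to\Gamma$. Each sum in \eqref{approx} changes by less than $1\le\frac14\va(1-\va)r$, so no vector $\lambda'[B]$ is bad. Hence
\[
\frac\beta2\cdot\frac{|\supp\lambda'|}{M}=\Av_{B\in\cB}F(\lambda'[B])\ge\frac\beta8-8r^4q^{-1/16}\ge\frac\beta{16},
\]
where we used $b/16\ge7+5n+256\va^2r$. Finally, $\supp\lambda'\subset\supp\lambda$.
\end{proof}

\subsection{Step 2: The parameters}
We take $A(p)=p+1+p(p+3)/(p-2)$. From now on $N$ is large in terms of $p$, and all asymptotic statements are uniform in $H$ and $\va$ satisfying \eqref{range}.

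If $H-N<\sqrt N$, then the right-hand side of \eqref{lower} is less than $N$, and we take for $X_N$ the space of all functions on $N$ points with the uniform measure. So assume that $H-N\ge\sqrt N$.

Let $n$ be the largest integer with $\va^2n2^n\le2^{-14}\log N$, and let $b=\lceil2^{12}(n+\va^2r)\rceil$. Then $2^n\le\va^{-2}\log N\le(\log N)^{p/(p-2)}$, so $n+1\le C(p)\log\log N$. By the maximality of $n$,
\begin{equation}\label{r-size}
c(p)\frac{\log N}{\va^2\log\log N}\le r\le(\log N)^{p/(p-2)}.
\end{equation}
In particular, $\va(1-\va)r\to\infty$ by \eqref{range}. Thus Lemma~\ref{lem-sparse} applies, and we fix the set $P$ that it provides. Next,
\[
n+nb\le2n+2^{12}n^2+\tfrac14\log N\le\tfrac12\log_2N,
\]
so both $M$ and $|\cB|$ are at most $\sqrt N$. Put
\[
\kappa=2\kappa_p,\qquad t=\frac{(1-\va)r}{16},\qquad J=\Bigl\lfloor\frac{t(H-N)}{\kappa^pM}\Bigr\rfloor.
\]
Since $t\to\infty$, we have $J\ge1$, and therefore
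\begin{equation}\label{JM}
\frac{t(H-N)}{2\kappa^p}\le JM\le\frac{t(H-N)}{\kappa^p}\le rH\le N^{p/2}.
\end{equation}
We shall use $J$ disjoint copies of the incidence structure. Let $\cI=[J]\times P$. For $\alpha=(j',S)\in\cI$ and $(j,B)\in[J]\times\cB$, write $\alpha\sim(j,B)$ if $j'=j$ and $B\in S$.

\subsection{Step 3: Reduction to dimension \texorpdfstring{$N$}{N}}

\begin{lemma}\label{lem-dim}
There are vectors $a_\alpha\in\RR^N$, $\alpha\in\cI$, and $x_{j,B}\in\RR^N$, $(j,B)\in[J]\times\cB$, such that $\|a_\alpha\|_{p'}\le\kappa$, $\|x_{j,B}\|_p\le1$, and
\begin{align}
\sum_{\alpha\in\cI}\Bigl||\langle a_\alpha,x_{j,B}\rangle|^p-\ind_{\{\alpha\sim(j,B)\}}\Bigr|&\le r^{-2},\quad\forall\,(j,B)\in[J]\times\cB,\label{E1}\\
\sum_{\alpha\in\cI}|a_\alpha(i)|^p&\le r^{-2},\quad\forall\,i\in[N].\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Enlarge the probability space of Theorem~\ref{Th-fact} by independent random signs $\sigma_1,\dots,\sigma_J$, and put $\psi_{(j,S)}=\sigma_j\psi_S$ and $w_{j,B}=\sigma_jw_B$. Then $\EE\,\psi_\alpha w_{j,B}=\ind_{\{\alpha\sim(j,B)\}}$. Draw independent points $\omega_1,\dots,\omega_N$ from this space and set
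\[
a_\alpha(i)=N^{-1/p'}\psi_\alpha(\omega_i),\qquad x_{j,B}(i)=N^{-1/p}w_{j,B}(\omega_i).
\]
Then $\|x_{j,B}\|_p\le1$. We have $|\psi_\alpha|\le T:=4\cdot2^{n^2}=N^{o(1)}$. By \eqref{JM}, the sum in \eqref{E2} is at most $JMT^pN^{1-p}\le N^{1-p/2+o(1)}$, which proves \eqref{E2}.

By Hoeffding's inequality, for each $\alpha$ the bound $\|a_\alpha\|_{p'}^{p'}\le\kappa_p^{p'}+1\le\kappa^{p'}$ fails with probability at most $\exp(-2N/T^4)$. Put $\zeta=rN^{-1/2}\log N$, and note that $T\zeta\le1$. Since $\|\psi_\alpha\|_{L_2}\le20r$, Bernstein's inequality shows that each of the estimates
\begin{equation}\label{entry}
\bigl|\langle a_\alpha,x_{j,B}\rangle-\ind_{\{\alpha\sim(j,B)\}}\bigr|\le\zeta
\end{equation}
fails with probability at most $2\exp(-c\log^2N)$. There are at most $2N^{p+1}$ conditions in total, so we may fix a sample satisfying all of them.

At most $r$ indices $\alpha$ satisfy $\alpha\sim(j,B)$. By \eqref{entry}, the sum in \eqref{E1} is therefore at most $C(p)r\zeta+JM\zeta^p$. The first term is $N^{-1/2+o(1)}$. By \eqref{JM}, \eqref{range}, \eqref{r-size} and the choice of $A(p)$, the second is at most
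\[
r^{p+1}(\log N)^pHN^{-p/2}\le r^{p+1}(\log N)^{p-A(p)}\le\frac{1}{r^2\log N}.\qedhere
\]
\end{proof}

\subsection{Step 4: The space}
Let $\Omega$ be the disjoint union of $[N]$ and $\cI$, and put $H_0=N+\kappa^p|\cI|/t$. By \eqref{JM}, $H_0\le H$. Define a probability measure on $\Omega$ by
\[
\mu(\{i\})=\frac1{H_0},\quad i\in[N],\qquad\mu(\{\alpha\})=\frac{\kappa^p}{tH_0},\quad\alpha\in\cI.
\]
For $x\in\RR^N$, let $f_x(i)=x(i)$ and $f_x(\alpha)=\kappa^{-1}\langle a_\alpha,x\rangle$. The space $X_N=\{f_x\colon x\in\RR^N\}$ has dimension $N$, and
\[
tH_0\|f_x\|_{L_p(\mu)}^p=Q(x):=t\|x\|_p^p+\sum_{\alpha\in\cI}|\langle a_\alpha,x\rangle|^p.
\]
By H\"older's inequality,
\[
\|f_x\|_\infty^p\le\|x\|_p^p\le Q(x)/t\le H\|f_x\|_{L_p(\mu)}^p.
\]
Thus $X_N\in\NI_{p,\infty}(H)$. The same estimate holds for complex $x$, so the theorem is also valid for complex scalars.

\subsection{Step 5: The lower bound}
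Suppose that \eqref{mz} holds on $X_N$. After merging repeated points and rescaling, we obtain numbers $\lambda_i,\lambda_\alpha\ge0$, at most $m$ of them nonzero, such that
\begin{equation}\label{disc}
\Bigl|t\sum_{i=1}^N(\lambda_i-1)|x(i)|^p+\sum_{\alpha\in\cI}(\lambda_\alpha-1)|\langle a_\alpha,x\rangle|^p\Bigr|\le\va Q(x),\quad\forall\,x\in\RR^N.
\end{equation}
By \eqref{E1},
\begin{equation}\label{Q-test}
Q(x_{j,B})\le t+u(B)+r^{-2}\le2r.
\end{equation}

We first bound the weights. Given $\alpha\in\cI$, choose $(j,B)$ with $\alpha\sim(j,B)$. By \eqref{E1}, \eqref{disc} and \eqref{Q-test},
\[
\tfrac12\lambda_\alpha\le\lambda_\alpha|\langle a_\alpha,x_{j,B}\rangle|^p\le2Q(x_{j,B})\le4r,
\]
so $|\lambda_\alpha-1|\le8r$. Applying \eqref{disc} to the $i$th unit vector and using \eqref{E2}, we then get
\[
t|\lambda_i-1|\le\va(t+r^{-2})+8r\cdot r^{-2}\le\va t+9/r.
\]

Now apply \eqref{disc} to $x_{j,B}$. The first term inside the absolute value has modulus at most $\va t+9/r$. In the second, replacing $|\langle a_\alpha,x_{j,B}\rangle|^p$ by $\ind_{\{\alpha\sim(j,B)\}}$ causes an error of at most $8/r$, by \eqref{E1}. With \eqref{Q-test} this gives
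\[
\Bigl|\sum_{S\in P\colon B\in S}\lambda_{(j,S)}-u(B)\Bigr|\le\va u(B)+2\va t+\frac{18}r\le\va u(B)+\tfrac14\va(1-\va)r.
\]
Thus, for each $j\in[J]$, the function $S\mapsto\lambda_{(j,S)}$ satisfies \eqref{approx}. By Lemma~\ref{lem-sparse} and \eqref{JM},
\[
m\ge\frac{JM}8\ge\frac{(1-\va)\,r\,(H-N)}{256\,\kappa^p},
\]
and \eqref{lower} follows from \eqref{r-size}.\qed

\section{Proof of Theorem \ref{Th-part}}\label{sec4}

Put $t=\kappa_p^p/\delta$, and choose $n\ge2$ with $r\ge kt/\delta$. Let $\Gamma=[k]$. For $z\in\Gamma_*^r$, put $F(z)=1$ if the entries of $z$ different from $*$ are all equal and there are at least $r/k$ of them. Otherwise put $F(z)=0$.

For any $z\in\Gamma^r$, with probability $2^{-r}$ the surviving entries are exactly those carrying a given most frequent value. Hence $\val(F)\ge2^{-r}$. Choose $b\ge6n$ with $2r^2(k+1)q^{-1/16}<2^{-r}$, and let $P$ be given by Theorem~\ref{Th-comp}. Then, for every $k$-colouring of $P$, there is $B\in\cB$ such that the lines of $P$ through $B$ all have the same colour and their number $u$ is at least $r/k$.

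Let $\Omega_0$ be the probability space of Theorem~\ref{Th-fact}, and let $R=\lceil1/\delta\rceil$. To a function $w\colon\Omega_0\to\RR$ we assign a vector $y(w)$ with two kinds of coordinates. These are the numbers $(t\,\PP(\{\omega\})/R)^{1/p}w(\omega)$, $\omega\in\Omega_0$, each repeated $R$ times, and the numbers $\EE\,\psi_Sw$, $S\in P$. Let $E$ be the space of all vectors $y(w)$. We have
\[
\|y(w)\|_p^p=t\|w\|_{L_p}^p+\sum_{S\in P}|\EE\,\psi_Sw|^p.
\]
A coordinate of the first kind contributes at most a fraction $1/R\le\delta$ of this sum. By \eqref{fact}, one of the second kind contributes at most a fraction $\kappa_p^p/t=\delta$.

A partition of the coordinates into $k$ sets colours $P$. Take the corresponding $B$, and let $y=y(w_B)$. By \eqref{fact}, $u$ coordinates of $y$ are equal to $1$ and lie in a single set of the partition, while $\|y\|_p^p\le t+u\le(1+\delta)u$.\qed

\section{Proof of Theorem \ref{Th-univ}}\label{sec5}

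The next lemma is a version of the second moment argument of \cite{BLLMR}. We include a proof for the form we need.

\begin{lemma}\label{lem-miss}
Let $n\ge10$ and $1\le k\le n/3$. Let $Y$ be a uniformly random subset of $\FF_2^n$ of a given size $m_0\le2^kkn/200$. With probability at least $\frac12$, the set $Y$ misses some affine subspace of codimension $k$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of such subspaces missed by $Y$. For $0\le i<m_0$, put $\theta_i=2^n/(2^n-i)$. Since $m_0\le2^n/4$, we have $1\le\theta_i\le\frac43$. A set of density $a$ is missed with probability $\prod_i(1-\theta_ia)_+$.

Let $A,A'$ be affine subspaces of density $a=2^{-k}$, and let $a'$ be the density of $A\cap A'$. Since $1-\theta_ia\ge\frac13$,
\[
1-\theta_i(2a-a')\le(1-\theta_ia)^2\bigl(1+12(a'-a^2)_+\bigr).
\]
Suppose that the annihilators of the direction spaces of $A$ and $A'$ intersect in dimension $e$. Then $a'\le2^{e-2k}$. Thus $(a'-a^2)_+=0$ if $e=0$. If $1\le e\le k$, then $k2^{-k}\le e2^{-e}$ gives $12m_0a'\le0.06\,en$. In both cases
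\[
\PP\bigl(Y\cap(A\cup A')=\emptyset\bigr)\le\exp(0.06\,en)\,\PP(Y\cap A=\emptyset)^2.
\]
Two independent uniform $k$-dimensional subspaces of $\FF_2^n$ intersect in dimension at least $e$ with probability at most $2^{ke}2^{-e(n-k)}\le2^{-en/3}$. Therefore
\[
\frac{\EE Z^2}{(\EE Z)^2}\le\sum_{e\ge0}\bigl(2^{-n/3}\exp(0.06\,n)\bigr)^e\le2,
\]
and the Cauchy--Schwarz inequality gives $\PP(Z>0)\ge\frac12$.
\end{proof}

We now prove the theorem. Write $\sigma=\lfloor\log_2s\rfloor$ and $N=2^{\sigma+d}$. If $d<20$ and $c$ is small, then the set in question has fewer than $s$ points, and the assertion follows from linear algebra. So let $d\ge20$, and put
\[
n=\lfloor d/2\rfloor,\qquad k=\min\{\sigma,\lfloor n/3\rfloor\},\qquad n'=d+k-n>n.
\]
Choose independent uniform permutations $\pi_l$ of $\FF_2^n$, indexed by $l\in\FF_2^{n'}$. Let $Y\subset\FF_2^n$ with $|Y|\le2^kkn/200$. By Lemma~\ref{lem-miss}, the probability that every set $\pi_l(Y)$ meets all affine subspaces of codimension $k$ is at most $2^{-2^{n'}}$. There are at most $2^{2^n}$ sets $Y$, so we may fix the permutations so that this happens for none of them.

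On the $N$-point set $\FF_2^n\times\FF_2^{n'}\times\FF_2^{\sigma-k}$ consider the functions
\[
\varphi_{\chi,l,\tau}(x,y,z)=(-1)^{\chi\cdot\pi_l(x)+l\cdot y+\tau\cdot z},
\]
where $(\chi,l,\tau)$ runs over the same set. This is a twisted tensor product of the kind considered in \cite{Dita}. Averaging first over $y$ and $z$ and then over $x$ shows that these functions form a Hadamard system.

If $c$ is small, then the given set has at most $2^\sigma kn/200$ points. So there is $z_0$ such that at most $2^kkn/200$ of them have $z=z_0$. Let $Y$ be the set of first coordinates of these points. Choose $l$ and an affine subspace $A$ of codimension $k$ with $\pi_l(Y)\cap A=\emptyset$. The nonzero function
\[
f(x,y,z)=\ind_A(\pi_l(x))\,(-1)^{l\cdot y}\,\ind_{\{z=z_0\}}
\]
vanishes on the given set. Since $\ind_A$ is a combination of $2^k$ characters, $f$ is a combination of $2^k\cdot2^{\sigma-k}\le s$ elements of the system.\qed

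\section{Proof of Theorem \ref{Th-fact}}\label{sec6}

\subsection{A function of the rank}
An $(n-1)\times n$ matrix $A$ over $\FF_2$ has nullity $k=\dim\ker A\in[n]$. Define
\[
\psi(A)=\gamma_k,\qquad\text{where}\quad\gamma_1=1,\quad\gamma_k=\prod_{i=2}^k(1-2^i).
\]
Up to normalization, $\psi$ is the Fourier transform of the indicator of the matrices of full rank, one of the eigenfunctions of Delsarte's scheme of bilinear forms \cite{Del}. We need only the following properties, which we verify directly.

\begin{lemma}\label{lem-psi}
{\rm(a)} For every $A$ and every nonzero $z\in\FF_2^{n-1}$,
\[
\Av_{g\in\FF_2^n}\psi(A+zg^T)=0.
\]
{\rm(b)} If $A$ is uniformly distributed, then $\EE|\psi(A)|^{p'}\le C(p)$ for every $p>2$, and $\EE\,\psi(A)^2\le6\cdot4^n$. Also, $|\psi|\le2^{n^2}$.
\end{lemma}

\begin{proof}
(a) Multiplication on the left by an invertible matrix preserves $\psi$, so we may assume that $z$ is the last unit vector. Then the first $n-2$ rows are fixed and the last row is uniform. The fixed rows span a space of dimension $n-k$ for some $k\ge2$. The last row falls in this space with probability $2^{-k}$, and then the nullity is $k$. Otherwise the nullity is $k-1$. The average is therefore
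\[
2^{-k}\gamma_k+(1-2^{-k})\gamma_{k-1}=0.
\]

(b) The space $\FF_2^n$ has at most $4\cdot2^{k(n-k)}$ subspaces of dimension $k$, and each lies in $\ker A$ with probability $2^{-k(n-1)}$. So the nullity equals $k$ with probability at most $4\cdot2^{-k(k-1)}$. Since $|\gamma_k|\le2^{k(k+1)/2}\le2^{n^2}$, for every $\theta>0$ we have
\[
\EE|\psi(A)|^\theta\le4\sum_{k=1}^n2^{\theta k(k+1)/2-k(k-1)}.
\]
For $\theta=p'<2$ the coefficient of $k^2$ in the exponent is negative, so the sum is bounded independently of $n$. For $\theta=2$ the right-hand side is $4\sum_{k=1}^n4^k\le6\cdot4^n$.
\end{proof}

\subsection{The factorization}
For each $i\in[r]$, fix an $(n-1)\times n$ matrix $\Pi_i$ with kernel $\{0,v_i\}$. Two matrices $B,B'$ lie on the same line of $\cS_i$ exactly when $\Pi_iB=\Pi_iB'$. Let $G$ and $Y$ be independent uniform matrices over $\FF_2$, of sizes $b\times n$ and $n\times n$. Let
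\[
\rho=\PP(Y\text{ is invertible})=\prod_{k=1}^n(1-2^{-k})>\tfrac14.
\]
For $B\in\cB$ and $S\in\cS_i$, define
\[
w_B=\ind_{\{BG+Y\text{ is invertible}\}},\qquad\psi_S=\rho^{-1}\psi\bigl(\Pi_i(B'G+Y)\bigr),
\]
where $B'$ is any element of $S$. The matrix $\Pi_i(B'G+Y)$ does not depend on the choice of $B'$ and is uniformly distributed. Hence all the norm bounds in Theorem~\ref{Th-fact} follow from Lemma~\ref{lem-psi}(b).

It remains to compute $\EE\,\psi_Sw_B$. The matrix $Z=BG+Y$ is uniform and independent of $G$, and
\[
\Pi_i(B'G+Y)=\Pi_iZ+\Delta G,\qquad\text{where }\Delta=\Pi_i(B'-B).
\]
If $B\in S$, then $\Delta=0$. Whenever $Z$ is invertible, $\Pi_iZ$ has nullity $1$, so $\psi(\Pi_iZ)=1$. Thus $\EE\,\psi_Sw_B=\rho^{-1}\rho=1$.

If $B\notin S$, then some column $z$ of $\Delta$, say the $l$th, is nonzero. Condition on $Z$ and on all rows of $G$ except the $l$th row $g^T$. Then $w_B$ is fixed, and $\Pi_iZ+\Delta G=A+zg^T$ with $A$ fixed and $g$ uniform. By Lemma~\ref{lem-psi}(a), $\EE\,\psi_Sw_B=0$.\qed

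\section{Proof of Theorem \ref{Th-comp}}\label{sec7}

Put $L=q^{n-1}$ and $\gamma=|\Gamma_*|$. We shall replace the given labelling by a randomly erased one, one direction at a time. The loss at each step is the correlation of $\ind_P-\frac12$ with a function determined by the other directions. We first show that these functions form a class of small entropy.

\subsection{Key lemmas}

\begin{lemma}\label{lem-slice}
For each $i\in[r]$ there is a partition of $\cB$ into sets $\Sigma_y$, $y\in\FF_2^b$, such that each $\Sigma_y$ meets every line of $\cS_i$ in exactly one element, and meets at most $q^{-1/4}L$ lines of $\cS_j$ for every $j\ne i$.
\end{lemma}

\begin{proof}
Choose linear functionals $\chi_1,\dots,\chi_b$ on $\FF_2^n$ independently and uniformly among those with $\chi(v_i)=1$. For $j\ne i$ the vectors $v_i$ and $v_j$ are linearly independent, so the values $\chi_l(v_j)$ are independent uniform bits. By Hoeffding's inequality, fewer than $b/4$ of them vanish with probability at most $e^{-b/8}<1/r$. Fix the functionals so that, for every $j\ne i$, at least $b/4$ of them vanish at $v_j$.

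Writing $B_1,\dots,B_b$ for the columns of $B$, let
\[
\Sigma_y=\{B\in\cB\colon\chi_l(B_l)=y_l\text{ for all }l\in[b]\}.
\]
Passing from $B$ to $B+v_jz^T$ adds $z_l\chi_l(v_j)$ to $\chi_l(B_l)$. For $j=i$, exactly one $z$ leads into $\Sigma_y$; in particular $|\Sigma_y|=L$. For $j\ne i$, a line of $\cS_j$ that meets $\Sigma_y$ does so in at least $2^{b/4}=q^{1/4}$ elements. Since the lines of $\cS_j$ are disjoint, the lemma follows.
\end{proof}

Let $\nu\colon\cS\to\Gamma_*$ be any labelling, and let $i\in[r]$. For $B\in\cB$ and $z\in\Gamma_*$, take the vector $\nu[B]$, replace its $i$th entry by $z$, and erase each of its first $i-1$ entries independently with probability $\frac12$. Let $g(B,z)\in[0,1]$ be the expected value of $F$ at the resulting vector. It depends on $\nu$ only through the labels of the lines $S_j(B)$ with $j\ne i$. For $S\in\cS_i$, put
\[
h_{i,\nu}(S,z)=\Av_{B\in S}g(B,z),\qquad D_{i,\nu}(S)=\min_{z\in\Gamma}h_{i,\nu}(S,z)-h_{i,\nu}(S,*).
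\]

\begin{lemma}\label{lem-corr}
There is a set $P\subset\cS$ such that, for all $i\in[r]$ and all $\nu\colon\cS\to\Gamma_*$,
\[
\Av_{S\in\cS_i}\bigl(\ind_P(S)-\tfrac12\bigr)D_{i,\nu}(S)\ge-2r\gamma q^{-1/16}.
\]
\end{lemma}

\begin{proof}
We use Maurey's empirical method. Fix $i$ and the partition from Lemma~\ref{lem-slice}. For $S\in\cS_i$, let $B_{S,y}$ be the unique element of $S\cap\Sigma_y$. Then $h_{i,\nu}(S,z)=\Av_yg(B_{S,y},z)$. Let $\ell=\lceil q^{1/8}\rceil$. For $y^1,\dots,y^\ell\in\FF_2^b$, put
\[
h'(S,z)=\frac1\ell\sum_{k=1}^\ell g(B_{S,y^k},z),\qquad D'(S)=\min_{z\in\Gamma}h'(S,z)-h'(S,*).
\]
Then $|D'|\le1$ and
\[
|D_{i,\nu}(S)-D'(S)|\le\sum_{z\in\Gamma_*}|h_{i,\nu}(S,z)-h'(S,z)|.
\]
If the $y^k$ are independent and uniform, each term on the right has expectation at most $\ell^{-1/2}$. Hence, for every $\nu$, some choice of $y^1,\dots,y^\ell$ gives
\begin{equation}\label{net}
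\Av_{S\in\cS_i}|D_{i,\nu}(S)-D'(S)|\le\gamma q^{-1/16}.
\end{equation}

Let $\mathcal N_i$ be the set of all functions $D'$, over all $\nu$ and all $y^1,\dots,y^\ell$. Once the $y^k$ are given, $D'$ is determined by the labels of the lines outside $\cS_i$ that meet $\Sigma_{y^1}\cup\dots\cup\Sigma_{y^\ell}$. By Lemma~\ref{lem-slice}, there are at most $\ell rq^{-1/4}L$ such lines. Since $\log q\le q^{3/4}\le q^{-1/4}L$,
\[
\log|\mathcal N_i|\le\ell\log q+\ell rq^{-1/4}L\log\gamma\le\ell r\gamma q^{-1/4}L\le2r\gamma q^{-1/8}L.
\]

Now include each line in $P$ independently with probability $\frac12$, and put $\eta=(2r\gamma)^{1/2}q^{-1/16}$. By Hoeffding's inequality, for a fixed $D'\in\mathcal N_i$ the estimate
\begin{equation}\label{hoeff}
\Av_{S\in\cS_i}\bigl(\ind_P(S)-\tfrac12\bigr)D'(S)\ge-\eta
\end{equation}
fails with probability at most $\exp(-2\eta^2L)=\exp(-4r\gamma q^{-1/8}L)$. The probability that it fails for some $i$ and some $D'\in\mathcal N_i$ is thus at most
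\[
r\exp(-2r\gamma q^{-1/8}L)\le re^{-2r}<1.
\]
Fix $P$ for which \eqref{hoeff} always holds. Since $\eta\le r\gamma q^{-1/16}$, the lemma follows from \eqref{net} and \eqref{hoeff}.
\end{proof}

\subsection{Completion of the proof}
Let $P$ be given by Lemma~\ref{lem-corr}, and let $\lambda\colon P\to\Gamma$ be extended by $*$. For a labelling $\nu$ and $0\le i\le r$, let $\Phi_i(\nu)$ be the expected value of $F$ at the vector $\nu[B]$, where $B$ is uniform and each of the first $i$ entries is erased independently with probability $\frac12$. By definition, for $i\in[r]$,
\[
\Phi_{i-1}(\nu)=\Av_{S\in\cS_i}h_{i,\nu}(S,\nu(S)),\qquad
\Phi_i(\nu)=\Av_{S\in\cS_i}\frac{h_{i,\nu}(S,\nu(S))+h_{i,\nu}(S,*)}2.
\]

Put $\nu_0=\lambda$. Given $\nu_{i-1}$, write $h=h_{i,\nu_{i-1}}$ and $D=D_{i,\nu_{i-1}}$. Define $\nu_i$ by giving each $S\in\cS_i$ a label that minimizes $h(S,\cdot)$ over $\Gamma$, and leaving the other directions unchanged. Then $h_{i,\nu_i}=h$, because $h$ does not involve the labels on $\cS_i$. On $\cS_i$ the labelling $\nu_{i-1}$ still equals $\lambda$, so it takes values in $\Gamma$ on $P$ and the value $*$ off $P$. Therefore
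\[
\Phi_{i-1}(\nu_{i-1})\ge\Av_{S\in\cS_i}\bigl(h(S,*)+\ind_P(S)D(S)\bigr),\qquad
\Phi_i(\nu_i)=\Av_{S\in\cS_i}\bigl(h(S,*)+\tfrac12D(S)\bigr).
\]
By Lemma~\ref{lem-corr}, $\Phi_{i-1}(\nu_{i-1})\ge\Phi_i(\nu_i)-2r\gamma q^{-1/16}$. Summing over $i$ gives
\[
\Av_{B\in\cB}F(\lambda[B])=\Phi_0(\nu_0)\ge\Phi_r(\nu_r)-2r^2\gamma q^{-1/16}.
\]
Finally, $\nu_r[B]\in\Gamma^r$ for every $B$, so $\Phi_r(\nu_r)\ge\val(F)$.\qed

\end{document}
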